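\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureChui}{Chui's Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chui's conjecture via Jensen's formula]{Chui's conjecture in Bergman spaces via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abakumov, Borichev, and Fedorovskiy proved, for a class of concave weights, that a sum of $N$ Cauchy kernels with poles on the unit circle has the least possible weighted Bergman norm exactly when its poles are equispaced. We give a short proof based on Jensen's formula for a linear factor. It applies unchanged to all positive radial weights and all exponents $0<p<\infty$. In particular, it also yields Chui's original conjecture, recently proved by Bezrukov, together with the case of equality.
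\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ unit charges lie on the unit circle $\mathbb T$, and that the field of each decays as the reciprocal of the distance. Which arrangement makes the total field in the unit disk $\mathbb D$ weakest on average? In 1971 C.~K.~Chui \cite{Chu} suggested that the answer is the regular $N$-gon.

Up to complex conjugation, the field of charges located at the points $a_0,\ldots,a_{N-1}\in\mathbb T$ (repetitions are allowed) is the {\it simplest fraction}
\begin{equation}\label{eq:f}
f(z)=\sum_{0\le k<N}\frac1{z-a_k}=\frac{P'(z)}{P(z)},\qquad P(z)=\prod_{0\le k<N}(z-a_k).
\end{equation}
The points $a_k$ are equispaced precisely when $P(z)=z^N-c$ for some $c\in\mathbb T$. For $c=1$ we get the fraction
$$
\Psi_N(z)=\sum_{0\le k<N}\frac1{z-e^{2\pi ik/N}}=\frac{Nz^{N-1}}{z^N-1}.
$$

\begin{conjectureChui}
Every fraction \eqref{eq:f} satisfies $\|f\|_{L^1(\mathbb D)}\ge\|\Psi_N\|_{L^1(\mathbb D)}$.
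\end{conjectureChui}

D.~J.~Newman \cite{New} soon bounded the left-hand side from below by a positive absolute constant. In 2020 E.~Abakumov, A.~Borichev, and K.~Fedorovskiy \cite{ABF} proved the sharp inequality, with its case of equality, for a class of weighted $L^2$ norms (Theorem~\ref{thm:abf} below). They write the squared norm as an energy of pairs of points. Next they show that the pair potential is strictly convex, using Fej\'er kernels and an analysis of its second derivative. Finally, they minimize such convex energies on the circle.

Two further proofs were given in 2026 by G.~Corbett \cite{Cor}. The first treats power weights by combining the convexity lemma of \cite{ABF} with a study of the critical points of the energy. The second covers more weights, but rests on the universal optimality theorem of H.~Cohn and A.~Kumar \cite{CK}.

The closest earlier work is that of E.~Bezrukov \cite{Bez}, who in 2026 proved Chui's conjecture itself. He showed that $\Psi_N$ is extremal on each circle $|z|=r$ separately, for all convex means of $|f|$. His proof frees the numerator of $f$, builds a candidate minimizer from a Blaschke product, and evaluates its mean. A lemma on the inverse branches of that product then shows that the first variation vanishes. Uniqueness is not discussed there.

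We also mention that H.~Wang \cite[Theorem~16.11]{Wan1}, in work on extremal problems for polygons, derives from a count of zeros sharp moment bounds for signed discrete measures on $\mathbb T$, with regular polygons as the only extremals. See also \cite[Lemma~19.3]{Wan2}, where logarithmic means over circles are used. These bounds are closely related to the $L^2$ inequality on a circle, and we claim priority neither for that inequality nor for the use of logarithmic means in connection with it.

Here we compare $f$ with $\Psi_N$ one circle at a time, as Bezrukov does. The comparison comes from a single observation: the leading coefficient of the polynomial $zP'(z)-wP(z)$ and the modulus of its constant term do not depend on the points $a_k$, and for equispaced points there are no other terms. No pair potential, convexity lemma, or variational argument is needed, and the minimum never has to be evaluated.

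Below, $m$ and $m_2$ are the Lebesgue measures on $\mathbb T$ and $\mathbb D$, each normalized to have mass one, and $\log^+x=\log\max(1,x)$.

\section{Main results}

For a non-negative function $g$ on $[0,1]$ with $0<\int_0^1g(t)\,dt<\infty$, the norm of the weighted Bergman space $A^2_{(g)}$ is given by
$$
\|h\|^2_{(g)}=\kappa_g\int_{\mathbb D}|h(z)|^2g(1-|z|^2)\,dm_2(z),\qquad \kappa_g^{-1}=\int_0^1g(t)\,dt.
$$
Our aim is to prove the following result, which is Theorem~1 of \cite{ABF}.

\begin{theorem}\label{thm:abf}
Suppose that $g\not\equiv0$ is concave and non-decreasing on $[0,1]$, that $g(0)=0$, and that
\begin{equation}\label{eq:g}
\int_0^1\frac{g(t)}{t}\,dt<\infty.
\end{equation}
If $N\ge1$ and $f$ is a fraction \eqref{eq:f} with poles $a_k\in\mathbb T$, then
$$
\|f\|_{(g)}\ge\|\Psi_N\|_{(g)},
$$
with equality if and only if the poles are equispaced.
\end{theorem}

Neither the shape of the weight nor the exponent $2$ matters in the proof, so we state what it gives in general. For $0<p<\infty$ put
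$$
I_{p,g}(h)=\int_{\mathbb D}|h(z)|^pg(1-|z|^2)\,dm_2(z).
$$

\begin{theorem}\label{thm:p}
Let $0<p<\infty$, and let $g\colon(0,1)\to(0,\infty)$ be measurable. If $N\ge1$ and $f$ is a fraction \eqref{eq:f} with poles $a_k\in\mathbb T$, then
$$
I_{p,g}(f)\ge I_{p,g}(\Psi_N).
$$
When the right-hand side is finite, equality holds if and only if the poles are equispaced.
\end{theorem}

For $p\ge1$ the inequality is due to Bezrukov \cite{Bez}. To our knowledge, the range $0<p<1$ and the case of equality for $p\ne2$ are new. Since $\Psi_N\in L^1(\mathbb D)$, the choice $p=1$, $g\equiv1$ gives the following.

\begin{corollary}
Chui's conjecture holds, and the equispaced configurations are the only minimizers.
\end{corollary}

In Section~\ref{S3} we compare the means of $|f|^p$ and $|\Psi_N|^p$ over circles. In Section~\ref{S4} we integrate over the radius to get both theorems. The two remarks that close the paper are not used in the proofs.

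The devices we use are classical. Bounding the logarithmic mean of a polynomial from below by its extreme coefficients is a standard use of Jensen's formula; see K.~Mahler \cite{Mah}. Averaging over the value $w$ is the idea behind H.~Cartan's identity \cite[Chapter~1]{Hay}. The passage from logarithmic means to $L^p$ means is familiar from V.~V.~Arestov's work on Bernstein's inequality \cite{Are}.

\section{Auxiliary lemmas}\label{S3}

We need Jensen's formula only for a linear factor:
\begin{equation}\label{eq:J}
\int_{\mathbb T}\log|s\zeta-b|\,dm(\zeta)=\log\max(s,|b|),\qquad s>0,\ b\in\mathbb C.
\end{equation}
In both lemmas, $f$ and $P$ are as in \eqref{eq:f}.

\begin{lemma}\label{lem:circle}
For $0<r<1$ and $0<p<\infty$ we have
$$
\int_{\mathbb T}|f(r\zeta)|^p\,dm(\zeta)\ge\int_{\mathbb T}|\Psi_N(r\zeta)|^p\,dm(\zeta).
$$
\end{lemma}

\begin{proof}
Put $F(\zeta)=r\zeta f(r\zeta)$ and $G(\zeta)=r\zeta\Psi_N(r\zeta)$. For complex $w\ne N$, the polynomial $zP'(z)-wP(z)$ has degree $N$ and leading coefficient $N-w$. If $b_0,\ldots,b_{N-1}$ are its zeros, then
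$$
zf(z)-w=(N-w)\prod_{0\le k<N}\frac{z-b_k}{z-a_k}.
$$
Setting $z=0$ gives $|w|=|N-w|\prod_k|b_k|$. We apply \eqref{eq:J} to each factor. The denominators contribute nothing, because $|a_k|=1>r$, and so
\begin{equation}\label{eq:key}
\begin{aligned}
\int_{\mathbb T}\log|F-w|\,dm&=\log\Bigl(|N-w|\prod_{0\le k<N}\max(r,|b_k|)\Bigr)\\
&\ge\log\max\bigl(|N-w|r^N,|w|\bigr).
\end{aligned}
\end{equation}
When $P(z)=z^N-1$, the $b_k$ are the zeros of $(N-w)z^N+w$. They all have the same modulus, and \eqref{eq:key} is an equality. Consequently,
$$
\int_{\mathbb T}\log|F-w|\,dm\ge\int_{\mathbb T}\log|G-w|\,dm,\qquad w\ne N.
$$

Average this over the circle $|w|=t$, where $t>0$. The integrands are bounded above, so the order of integration may be changed. Using \eqref{eq:J} again and subtracting $\log t$, we get
\begin{equation}\label{eq:log}
\int_{\mathbb T}\log^+\frac{|F|}{t}\,dm\ge\int_{\mathbb T}\log^+\frac{|G|}{t}\,dm,\qquad t>0.
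\end{equation}
Now multiply by $p^2t^{p-1}$ and integrate in $t$. Since
$$
p^2\int_0^\infty t^{p-1}\log^+\frac xt\,dt=x^p,\qquad x\ge0,
$$
the result is $\int_{\mathbb T}|F|^p\,dm\ge\int_{\mathbb T}|G|^p\,dm$. It remains to divide by $r^p$.
\end{proof}

The case of equality is decided near the origin.

\begin{lemma}\label{lem:origin}
If the points $a_k$ are not equispaced, then $|f(z)|>|\Psi_N(z)|$ for all sufficiently small $z\ne0$.
\end{lemma}

\begin{proof}
By assumption $P(z)\not\equiv z^N+P(0)$, so $P'$ has a non-zero term of degree less than $N-1$. Since $P(0)\ne0$, the order of vanishing of $f=P'/P$ at the origin is less than $N-1$, while that of $\Psi_N$ equals $N-1$. Hence $\Psi_N(z)/f(z)\to0$ as $z\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:abf} and \ref{thm:p}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $D(r)\ge0$ be the difference between the two sides in Lemma~\ref{lem:circle}. In polar coordinates,
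$$
I_{p,g}(f)=I_{p,g}(\Psi_N)+2\int_0^1D(r)\,g(1-r^2)\,r\,dr,
$$
which proves the inequality. If the poles are not equispaced, then $D(r)>0$ for all small $r$ by Lemma~\ref{lem:origin}, so the last integral is positive. If they are equispaced, then $|f|$ is a rotation of $|\Psi_N|$, and $D\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abf}]
The hypotheses give $g(t)\ge tg(1)>0$ for $0<t\le1$. For $a\in\mathbb T$ we have $\int_{\mathbb T}|r\zeta-a|^{-2}\,dm(\zeta)=(1-r^2)^{-1}$, so that
$$
I_{2,g}\Bigl(\frac1{z-a}\Bigr)=\int_0^1\frac{g(t)}t\,dt<\infty
$$
by \eqref{eq:g}. Thus $I_{2,g}(\Psi_N)<\infty$, and Theorem~\ref{thm:p} with $p=2$ gives both assertions.
\end{proof}

\begin{remark}
The same argument covers the convex means and the free numerators of \cite[Theorem~1]{Bez}. In the proof of \eqref{eq:log}, the numerator $P'$ of $f$ may be replaced by any polynomial with leading term $Nz^{N-1}$. Moreover, if $\Phi$ is even and convex on $\mathbb R$, with right derivative $\Phi'$, then $t\Phi'(t)$ is non-decreasing for $t>0$, and
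$$
\Phi(x)=\Phi(0)+\int_{(0,\infty)}\log^+\frac xt\,d\bigl(t\Phi'(t)\bigr),\qquad x\ge0.
$$
Hence \eqref{eq:log} implies $\int_{\mathbb T}\Phi(|F|)\,dm\ge\int_{\mathbb T}\Phi(|G|)\,dm$.
\end{remark}

\begin{remark}
For $p=2$, which is all that Theorem~\ref{thm:abf} requires, Lemma~\ref{lem:circle} also follows from Bessel's inequality in $L^2(m)$. We use as a test function the Blaschke product from which the minimizer in \cite{Bez} is built,
$$
B(\zeta)=\prod_{0\le k<N}\frac{r-\overline a_k\zeta}{1-r\overline a_k\zeta}.
$$
It is unimodular on $\mathbb T$, and $B(0)=r^N$, $B(ra_k)=0$. On $\mathbb T$ we have $\overline{F(\zeta)}=\sum_k\bigl(1-\zeta/(\zeta-ra_k)\bigr)$, so Cauchy's formula gives
$$
\langle1,F\rangle=0,\qquad\langle B,1\rangle=r^N,\qquad\langle B,F\rangle=Nr^N.
$$
Therefore $1=\|B\|^2\ge r^{2N}+N^2r^{2N}/\|F\|^2$. Since $G(\zeta)=-N\sum_{j\ge1}(r\zeta)^{jN}$, this says that
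$$
\|F\|^2\ge\frac{N^2r^{2N}}{1-r^{2N}}=\|G\|^2.
$$
\end{remark}

\end{document}
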